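\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Majority $3$-Colourings with Polylogarithmic Error]{Majority $3$-Colourings of Digraphs with Polylogarithmic Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A colouring of a digraph is a \emph{majority colouring} if no vertex shares its colour with more than half of its out-neighbours.
Kreutzer, Oum, Seymour, van der Zypen and Wood conjectured that three colours always suffice.
We prove this up to a polylogarithmic additive error: every digraph of maximum out-degree $\Delta$ has a $3$-colouring in which each vertex $v$ shares its colour with at most $d^+(v)/2 + O(\log^2 \Delta)$ out-neighbours.
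No assumption is made on in-degrees.
It follows that minimum out-degree $2k + O(\log^2 k)$ forces a spanning $3$-partite subdigraph of minimum out-degree at least $k$.
In both statements the main term is best possible.
\end{abstract}

\maketitle

\section{Introduction}

All digraphs are finite and have no loops or parallel edges, although two vertices may be joined in both directions.
The out- and in-neighbourhoods of a vertex $v$ are $N^+(v)$ and $N^-(v)$, and $d^+(v) = |N^+(v)|$.
Logarithms are natural unless a base is shown.
A vertex colouring is an \emph{$\eta$-majority colouring} if every vertex $v$ shares its colour with at most $\eta d^+(v)$ of its out-neighbours; when $\eta = 1/2$ it is a \emph{majority colouring}.
Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} proved that every digraph has a majority $4$-colouring, and conjectured that every digraph has a majority $3$-colouring.

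Knox and \v{S}\'{a}mal~\cite{KS} and, independently, Gir\~{a}o, Kittipassorn and Popielarz~\cite{GKP} showed that every digraph has a $2/k$-majority colouring from any lists of size $k$.
With three colours this gives the proportion $2/3$, obtained earlier in~\cite{Alon, ABG}.
The conjecture itself holds when the minimum out-degree is large compared with the logarithm of the maximum in-degree~\cite{KOSZW}, and for tournaments of large minimum out-degree~\cite{GKP}.
Anastos, Lamaison, Steiner and Szab\'{o}~\cite{ALSS} verified it for digraphs of maximum out-degree at most $4$, chromatic number at most $6$ or dichromatic number at most $3$.
For the fractional relaxation, Ben-Ameur and Maddaloni~\cite{BM} recently showed that $523/140$ colours are enough.
Our result attains the conjectured proportion $1/2$, whatever the in-degrees, at the cost of a small additive term.

\begin{thm} \label{thm:Main}
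There is an absolute constant $K$ such that, for every integer $\Delta \geq 2$, every digraph of maximum out-degree at most $\Delta$ has a $3$-colouring in which each vertex $v$ shares its colour with at most
$$\frac{d^+(v)}{2} + K \log^2 \Delta$$
of its out-neighbours.
\end{thm}

In particular, if all out-degrees equal $d$ then there is an $\eta$-majority $3$-colouring with $\eta = 1/2 + O(d^{-1}\log^2 d)$.
The additive error is then far smaller than the fluctuations, of order $\sqrt{d}$, that a random colouring shows on a single out-neighbourhood.
The main term cannot be lowered.
Indeed, Bang-Jensen, Havet, Kriesell and Yeo~\cite{BHKY} constructed digraphs of minimum out-degree $2k-2$ with no spanning $3$-partite subdigraph of minimum out-degree at least $k$.
Deleting edges gives, for every even $d$, a digraph with all out-degrees equal to $d$ in which every $3$-colouring has a vertex sharing its colour with at least $d/2$ out-neighbours.

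As observed in~\cite{BHKY}, the conjecture would imply that minimum out-degree $2k-1$ forces such a subdigraph, whereas the proportion $2/3$ gives $3k-2$.
Theorem~\ref{thm:Main} closes this gap up to a polylogarithmic term.

\begin{cor} \label{cor:Spanning}
The least $d$ such that every digraph of minimum out-degree at least $d$ has a spanning $3$-partite subdigraph of minimum out-degree at least $k$ is $2k + O(\log^2 k)$.
\end{cor}

To see this, let $d = 2k + 2\lceil K \log^2 (3k) \rceil$, which is at most $3k$ for large $k$.
Delete edges until all out-degrees equal $d$, apply Theorem~\ref{thm:Main}, and keep the edges whose ends have different colours.

We do not prove the conjecture itself.
Theorem~\ref{thm:Main} says nothing about vertices of out-degree below $2K\log^2 \Delta$, and the proof uses the same three colours at every vertex, so it does not cover list colourings.

\section{Proof of Theorem~\ref{thm:Main}}

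Throughout this section $G$ is a digraph on a vertex set $V$ whose out-degrees are at most $\Delta \geq 2$, and we set
$$D = 2\Delta, \qquad s = \lceil 500 \log D \rceil, \qquad \eps = \frac{1}{400 s}.$$
We prove the theorem with additive error $4s^2$.

The plan is to start with a random \emph{base colouring} with colours $1$ and $2$.
Roughly speaking, a vertex keeps its base colour $i$ if $i$ is in the minority among its out-neighbours, and otherwise it will choose between $i$ and $3$.
As in the work of Anastos, Lamaison, Steiner and Szab\'{o}~\cite{ALSS}, the difficulty then lies in the edges between vertices with the same pair of options.
The main point is that the majority colour seen by a vertex is independent of its own base colour.
So if many out-neighbours of $v$ must choose between $1$ and $3$, we expect a comparable number to be fixed with colour $2$, and these give $v$ room to spare.

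We use two standard tools.
The first is the Chernoff bound.
If $X$ is a sum of independent $\{0,1\}$-valued random variables, $\mu = \E X$ and $0 < \lambda \leq 1$, then $\E e^{\pm \lambda X} \leq e^{(\pm\lambda + \lambda^2)\mu}$, and so
\begin{equation} \label{eq:Chernoff}
\Pb\big(X > (1+\lambda)\mu + s\big) \leq e^{-\lambda s}, \qquad
\Pb\big(X < (1-\lambda)\mu - s\big) \leq e^{-\lambda s}.
\end{equation}
The second is the symmetric Local Lemma of Erd\H{o}s and Lov\'{a}sz~\cite{EL}.
Since $4 \cdot D^{-9} \cdot D^8 \leq 1$, it has the following special case.

\begin{lemma} \label{lem:LLL}
Consider finitely many independent random variables and finitely many events, each determined by at most $D^2$ of the variables.
If every variable is used by at most $D^6$ events and every event has probability at most $D^{-9}$, then with positive probability none of the events occurs.
\end{lemma}

The in-degrees of $G$ may be too large for Lemma~\ref{lem:LLL}, so we first divide $G$ into levels.
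The construction is the one used by Fan, Lu and Chen~\cite{FLC} in work on Burr's conjecture; its weights are a version of the Perron--Frobenius weights in~\cite{KS}.

\begin{lemma} \label{lem:Levels}
There is a function $h: V \to \{0, 1, 2, \ldots\}$ such that
\begin{enumerate}
\item[(i)] $h(w) \geq h(v) - 1$ whenever $w \in N^+(v)$, and
\item[(ii)] for every $w \in V$ and every integer $j$, at most $D^{h(w) - j + 2}$ in-neighbours $v$ of $w$ have $h(v) \geq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each directed walk with $n \geq 0$ edges the weight $D^{-n}$, and let $x_w$ be the total weight of the walks ending at $w$.
This is finite, because $G$ has at most $|V| \Delta^n$ walks with $n$ edges, and
$$x_w = 1 + \frac{1}{D} \sum_{v \in N^-(w)} x_v.$$
Let $h(w) = \lfloor \log_D x_w \rfloor$.
If $w \in N^+(v)$ then $x_w \geq x_v/D$, which gives (i).
Also $\sum_{v \in N^-(w)} x_v < D x_w < D^{h(w)+2}$, while $x_v \geq D^j$ whenever $h(v) \geq j$, which gives (ii).
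\end{proof}

Fix such a function $h$.
We call $h(v)$ the \emph{level} of $v$, and write $V_j$ for the set of vertices of level $j$ (so $V_j = \emptyset$ for $j < 0$).
A \emph{patch of level $j$} is a nonempty set of the form $N^+(v) \cap V_j$ with $|h(v) - j| \leq 1$.
A patch has at most $\Delta$ vertices, and by Lemma~\ref{lem:Levels}(ii) each vertex lies in at most $D^3$ patches.

Colour $i \in \{1, 2\}$ is \emph{rare} on level $j$ if $i \equiv j \pmod 2$.
In the \emph{random base colouring} $b : V \to \{1,2\}$, each vertex independently receives the rare colour of its level with probability $1/4$ and the other colour with probability $3/4$.

A few base colours may decide the majority seen by many vertices at once, so we work with a smoothed majority.
For any $b: V \to \{1,2\}$, let $n_i(w)$ be the number of out-neighbours of $w$ with base colour $i$, and let
$$p_i(w) = \frac{e^{\eps n_i(w)}}{e^{\eps n_1(w)} + e^{\eps n_2(w)}}.$$
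For a patch $N$ of level $j$ and for $i \in \{1,2\}$, put
$$Y_i(N) = \sum_{\substack{w \in N \\ b(w) = i}} p_i(w), \qquad
Y'_i(N) = \sum_{\substack{w \in N \\ b(w) \neq i}} p_i(w).$$
We say that $N$ is \emph{balanced} if, for both values of $i$,
\begin{equation} \label{eq:Balanced}
Y_i(N) \leq \kappa\, Y'_i(N) + 400 s,
\end{equation}
where $\kappa = 3/7$ if $i$ is rare on level $j$ and $\kappa = 4$ otherwise.

This smoothing is the exponential mechanism of McSherry and Talwar~\cite{MT} from differential privacy.
The next proof adapts a moment argument of Dwork, Feldman, Hardt, Pitassi, Reingold and Roth~\cite{DFHPRR} from the same area.

\begin{lemma} \label{lem:Moment}
Let $N$ be a patch.
Conditional on any values of the random base colouring outside $N$, the probability that $N$ is not balanced is at most $D^{-18}$.
\end{lemma}

\begin{proof}
Fix $b$ outside $N$ and fix $i \in \{1,2\}$.
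Each vertex of $N$ has base colour $i$ independently with the same probability $c \in \{1/4, 3/4\}$.
For $w \in N$ define
$$q_w(b) = \frac{p_i(w)}{100 s + \sum_{u \in N} p_i(u)}, \qquad \text{and let} \qquad
Z = \sum_{\substack{w \in N \\ b(w) = i}} q_w(b).$$
Note that $\sum_{w \in N} q_w(b) \leq 1$ and $q_w(b) \leq 1/(100s)$.
Changing the base colours of at most $s$ vertices changes each $p_i(u)$ by a factor of at most $e^{2\eps s}$ in either direction.
It therefore changes each $q_w(b)$ by a factor of at most $e^{4 \eps s} = e^{1/100}$.

Given $(w_1, \ldots, w_s) \in N^s$, let $T = \{w_1, \ldots, w_s\}$, and let $b^T$ be obtained from $b$ by giving colour $i$ to every vertex of $T$.
The event $b = b^T$ has probability $c^{|T|}$ and is independent of $b^T$.
Expanding $Z^s$, we obtain
\begin{align*}
\E Z^s &= \sum_{(w_1, \ldots, w_s) \in N^s} c^{|T|}\, \E \prod_{r=1}^s q_{w_r}(b^T) \\
&\leq e^{s/100}\, \E \sum_{(w_1, \ldots, w_s) \in N^s} c^{|T|} \prod_{r=1}^s q_{w_r}(b).
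\end{align*}
For fixed $b$, evaluate the last sum over $w_s, w_{s-1}, \ldots, w_1$ in turn.
Given $w_1, \ldots, w_{r-1}$, the choices of $w_r$ that are new contribute a factor of at most $c$ in total, and those that repeat an earlier vertex contribute at most $s/(100s)$.
Hence $\E Z^s \leq e^{s/100}(c + 1/100)^s$.
By Markov's inequality,
$$\Pb\Big(Z > c + \frac{1}{20}\Big) \leq \Big(e^{1/100} \cdot \frac{c + 1/100}{c + 1/20}\Big)^s \leq 0.96^s \leq e^{-s/25} \leq D^{-20}.$$
If $Z \leq c + 1/20$, then $Y_i(N) \leq (c + 1/20)(Y_i(N) + Y'_i(N) + 100s)$, and this implies (\ref{eq:Balanced}) for either value of $c$.
A union bound over $i$ completes the proof.
\end{proof}

\begin{lemma} \label{lem:Base}
There is a colouring $b: V \to \{1,2\}$ under which every patch is balanced.
\end{lemma}

\begin{proof}
For a patch $N$, let $N^*$ consist of the vertices of $N$ and their out-neighbours.
Then $|N^*| \leq \Delta + \Delta^2 \leq D^2$, and whether $N$ is balanced depends only on the base colours in $N^*$.
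If $N$ has level $j$, then all vertices of $N^*$ have level at least $j-1$.

We fix the values of the random base colouring one level at a time, from the highest level down to level $0$.
Write $\rho_j(N)$ for the conditional probability that $N$ is not balanced, given the base colours on all levels at least $j$.
We ensure that, once level $j$ has been fixed,
\begin{equation} \label{eq:Invariant}
\rho_j(N) \leq D^{-9} \quad \text{for every patch $N$ of level $j$ or $j+1$.}
\end{equation}
This is enough.
Indeed, if $N$ has level $j+1$, or if $j = 0$, then $\rho_j(N) \in \{0,1\}$, and so (\ref{eq:Invariant}) says that $N$ is balanced.

Suppose that the levels above $j$ have been fixed in this way, and choose the base colours on $V_j$ at random.
For each patch $N$ of level $j$ or $j+1$, let $A_N$ be the event that $\rho_j(N) > D^{-9}$.
If $N$ has level $j+1$, then $\Pb(A_N) = \rho_{j+1}(N) \leq D^{-9}$.
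If $N$ has level $j$, then $\E \rho_j(N) \leq D^{-18}$ by Lemma~\ref{lem:Moment}, and so $\Pb(A_N) \leq D^{-9}$ by Markov's inequality.

The event $A_N$ is determined by the base colours in $N^* \cap V_j$.
If $z \in N^* \cap V_j$, then $N$ contains either $z$ or an in-neighbour of $z$ of level at least $j$.
By Lemma~\ref{lem:Levels}(ii) there are at most $D^2$ such in-neighbours.
Thus $b(z)$ is used by at most $(1 + D^2) D^3 \leq D^6$ of the events, and Lemma~\ref{lem:LLL} provides base colours on $V_j$ that satisfy (\ref{eq:Invariant}).
\end{proof}

We next decide which vertices keep their base colour.
In the following lemma, the vertices of $F_i$ are those that will be fixed with colour $3-i$, and the vertices of $U_i$ are those that will choose between $i$ and $3$.

\begin{lemma} \label{lem:Key}
There are a colouring $b: V \to \{1,2\}$ and a partition of $V$ into sets $F_1, F_2, U_1, U_2$ such that the following hold for $i \in \{1, 2\}$.
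\begin{enumerate}
\item[(i)] We have $b = i$ on $U_i$ and $b = 3-i$ on $F_i$.
\item[(ii)] Every $w \in F_i$ satisfies $n_{3-i}(w) \leq d^+(w)/2 + 4s^2$.
\item[(iii)] Every patch $N$ satisfies $|N \cap U_i| \leq 9 |N \cap F_i| + 610 s$.
\item[(iv)] If $i$ is rare on the level of a patch $N$, then $|N \cap U_i| \leq |N \cap F_i| + 610 s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $b$ as in Lemma~\ref{lem:Base}.
Give each vertex $w$ an independent random \emph{type} in $\{1,2\}$, equal to $i$ with probability $p_i(w)$.
Put a vertex of type $i$ in $U_i$ if its base colour is $i$, and in $F_i$ otherwise.
Then (i) holds.

For $w \in V$, let $A_w$ be the event that the type $i$ of $w$ satisfies $n_i(w) < n_{3-i}(w) - 8s^2$.
By the definition of $p_i(w)$, we have $\Pb(A_w) \leq e^{-8 \eps s^2} = e^{-s/50} \leq D^{-9}$.
For a patch $N$, let $A_N$ be the event that one of the inequalities
\begin{equation} \label{eq:Types}
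|N \cap U_i| \leq \tfrac{3}{2} Y_i(N) + s, \qquad |N \cap F_i| \geq \tfrac{2}{3} Y'_i(N) - s
\end{equation}
fails for some $i$.
The two left-hand sides have means $Y_i(N)$ and $Y'_i(N)$, so (\ref{eq:Chernoff}) gives $\Pb(A_N) \leq 4 e^{-s/3} \leq D^{-9}$.
Each of these events is determined by at most $\Delta$ types, and each type is used by at most $D^3 + 1$ events.
By Lemma~\ref{lem:LLL} we can choose the types so that none of the events occurs.

Now (ii) follows from $n_1(w) + n_2(w) = d^+(w)$.
Combining (\ref{eq:Balanced}) and (\ref{eq:Types}) gives
$$|N \cap U_i| \leq \tfrac{3}{2}\Big(\tfrac{3}{2} \kappa \big(|N \cap F_i| + s\big) + 400 s\Big) + s \leq \tfrac{9}{4} \kappa\, |N \cap F_i| + 610 s.$$
Here $\frac{9}{4}\kappa$ equals $27/28$ if $i$ is rare on the level of $N$, and equals $9$ otherwise.
This proves (iii) and (iv).
\end{proof}

Our last lemma makes the choice between two colours on a pair of consecutive levels.
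It finds a mixed equilibrium and samples from it, as Azrieli and Shmaya~\cite{AS} do for Lipschitz games.

\begin{lemma} \label{lem:Two}
Let $B \subseteq V_j \cup V_{j-1}$ for some $j$, and write $d_B(v) = |N^+(v) \cap B|$.
Let $\alpha$ and $\beta$ be distinct colours, and suppose that each $v \in B$ is given real numbers $r_\alpha(v)$ and $r_\beta(v)$, possibly negative, with
$$r_\alpha(v) + r_\beta(v) \geq \tfrac{10}{9} d_B(v) + 2s.$$
Then there is a colouring $C: B \to \{\alpha, \beta\}$ in which each $v \in B$ has at most $r_{C(v)}(v)$ out-neighbours in $B$ of colour $C(v)$.
\end{lemma}

\begin{proof}
For ${\bf y} \in [0,1]^B$ and $v \in B$, define
\begin{align*}
g_\alpha(v) &= r_\alpha(v) - \frac{10}{9} \sum_{w \in N^+(v) \cap B} y_w, \\
g_\beta(v) &= r_\beta(v) - \frac{10}{9} \sum_{w \in N^+(v) \cap B} (1 - y_w),
\end{align*}
so that $g_\alpha(v) + g_\beta(v) \geq 2s$.
Consider the continuous map that replaces each $y_v$ by the point of $[0,1]$ nearest to $y_v + g_\alpha(v) - g_\beta(v)$.
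By Brouwer's theorem it has a fixed point ${\bf y}$.
At this point, $y_v > 0$ implies $g_\alpha(v) \geq g_\beta(v)$ and hence $g_\alpha(v) \geq s$.
Similarly, $y_v < 1$ implies $g_\beta(v) \geq s$.

Colour the vertices of $B$ independently, giving $v$ colour $\alpha$ with probability $y_v$ and colour $\beta$ otherwise.
Suppose that $v$ receives colour $\gamma$ with positive probability, and let $\mu$ be the expected number of its out-neighbours in $B$ of colour $\gamma$.
We have just shown that $r_\gamma(v) \geq \frac{10}{9} \mu + s$.
So by (\ref{eq:Chernoff}) the requirement at $v$ fails with probability at most $2e^{-s/9} \leq D^{-9}$.
This event is determined by the colours of at most $\Delta + 1$ vertices.
By Lemma~\ref{lem:Levels}(ii) each vertex of $B$ has at most $D^3$ in-neighbours in $B$, so its colour is used by at most $D^3 + 1$ events.
The result follows from Lemma~\ref{lem:LLL}.
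\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take $b, F_1, F_2, U_1, U_2$ from Lemma~\ref{lem:Key}.
Every vertex of $F_1 \cup F_2$ receives its base colour, and every vertex of $U_i$ will receive colour $i$ or $3$.
In any such colouring, a vertex of colour $1$ or $2$ has its base colour.
Hence, by Lemma~\ref{lem:Key}(ii), each $w \in F_1 \cup F_2$ shares its colour with at most $d^+(w)/2 + 4s^2$ out-neighbours.

Fix $i \in \{1,2\}$.
We colour $U_i$ so that its vertices satisfy the same bound, whichever choices are made on $U_{3-i}$.
Partition $U_i$ into the blocks $U_i \cap (V_j \cup V_{j-1})$ with $j \equiv i \pmod 2$, and colour the blocks in decreasing order of $j$.
Let $B = U_i \cap (V_j \cup V_{j-1})$ be the next block and let $v \in B$.
By Lemma~\ref{lem:Levels}(i), every out-neighbour of $v$ in a later block lies in $V_{j-2}$.
Put
$$f(v) = |N^+(v) \cap F_i|, \qquad m(v) = |N^+(v) \cap U_i \cap V_{j-2}|.$$

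For $\gamma \in \{i, 3\}$, let $a_\gamma(v)$ be the number of out-neighbours of $v$ outside $B$ that already have colour $\gamma$ or may still receive it.
An out-neighbour in $F_i$ is counted by neither $a_i(v)$ nor $a_3(v)$.
One in $F_{3-i}$, in $U_{3-i}$ or in an earlier block is counted by at most one of them.
Only those in $U_i \cap V_{j-2}$ are counted by both.
Therefore
\begin{equation} \label{eq:Outside}
a_i(v) + a_3(v) \leq d^+(v) - d_B(v) - f(v) + m(v).
\end{equation}

For each $l \in \{j, j-1, j-2\}$, the set $N^+(v) \cap V_l$ is a patch or is empty; for $l = j-2$ this is because the set is empty unless $h(v) = j-1$.
We apply Lemma~\ref{lem:Key}(iii) on levels $j$ and $j-1$, and Lemma~\ref{lem:Key}(iv) on level $j-2$, where $i$ is rare.
This gives
\begin{equation} \label{eq:Room}
f(v) \geq \frac{d_B(v) - 1220 s}{9} + m(v) - 610 s \geq \frac{d_B(v)}{9} + m(v) - 746 s.
\end{equation}
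Set $r_\gamma(v) = d^+(v)/2 + 4s^2 - a_\gamma(v)$ for $\gamma \in \{i, 3\}$.
By (\ref{eq:Outside}) and (\ref{eq:Room}), and since $s \geq 500$,
$$r_i(v) + r_3(v) \geq \tfrac{10}{9} d_B(v) + 8s^2 - 746 s \geq \tfrac{10}{9} d_B(v) + 2s.$$
So we may colour $B$ by Lemma~\ref{lem:Two}.
If $v \in B$ receives colour $\gamma$, then in the final colouring it has at most $r_\gamma(v) + a_\gamma(v) = d^+(v)/2 + 4s^2$ out-neighbours of colour $\gamma$.

After doing this for every block and both values of $i$, the bound holds at every vertex of $G$.
Since $s \leq 1002 \log \Delta$, the theorem follows with $K = 5 \cdot 10^6$.
\end{proof}

\end{document}
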